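\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Kod}{\operatorname{Kod}}
\newcommand{\Mbar}[1]{\overline{\mathcal{M}}_{#1}}
\newcommand{\Mst}[1]{\overline{\mathrm{M}}_{#1}}
\newcommand{\Mres}[1]{\widetilde{\mathcal{M}}_{#1}}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Canonical forms on the moduli space of pointed curves in genus $3$]
{Canonical forms and the Kodaira dimension of the moduli space of pointed curves in genus $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

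\begin{document}

\begin{abstract}
We give a short proof of de Preter's theorem that $\overline{\mathcal{M}}_{3,n}$ is of general type for $n\geq 15$. We write down canonical forms on $\overline{\mathcal{M}}_{3,15}$ as products of determinants and check that they define a birational map, so that no analysis of singularities is needed.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Harris, Mumford and Eisenbud \cite{HM,EH}, the moduli space of stable curves $\Mbar{g}$ is of general type once $g\geq 24$. Logan \cite{Lo} showed that in each genus $g\geq4$ the same holds for $\Mbar{g,n}$ once $n$ is large. In genus $3$, Casnati and Fontanari \cite{CF} proved rationality up to $n=14$, and de Preter settled all the remaining cases:

\begin{theorem}[{\cite[Theorem 1.1]{dP}}]\label{thm:main}
For every $n\geq 15$, the variety $\Mbar{3,n}$ is of general type.
\end{theorem}

The proof in \cite{dP} has two parts. One shows that the canonical class is big, using a divisor class computed by Farkas \cite{Fa}. The other, which takes up most of that paper, shows that pluri-canonical forms lift to a resolution of singularities $\Mres{3,n}\lra\Mbar{3,n}$. It requires a case-by-case study of automorphisms of stable curves, several versions of the Reid--Tai criterion, and a test curve. Our purpose is to prove Theorem \ref{thm:main} without either part.

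The idea is to use sections of the canonical bundle itself, and not of its powers. By a \emph{canonical form} on the moduli stack $\Mst{3,n}$ we mean a global regular differential form of top degree. Such forms are square integrable, and this alone gives the following classical fact.

\begin{proposition}\label{prop:lift}
Every canonical form on $\Mst{3,n}$ defines a regular form on $\Mres{3,n}$.
\end{proposition}

It remains to find enough of them. In the notation of Subsection \ref{subsec:divisors}, the canonical class of the stack for $n=15$ can be written as
\begin{equation}\label{eq:key}
K_{\Mst{3,15}}=2\,(9\lambda-\delta)+\sum_{i=1}^{5}\left(\omega_{3i-2}+\omega_{3i-1}+\omega_{3i}-\lambda\right)+B,
\end{equation}
where $B$ is an effective boundary divisor. Each class in parentheses has a section given by a determinant, which tests whether the canonical curve lies on a conic, or whether three marked points lie on a line. Grouping the fifteen points into triples in all possible ways, we prove in Section \ref{sec:forms}:

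\begin{theorem}\label{thm:canonical}
The canonical map of $\Mres{3,15}$ is birational onto its image.
\end{theorem}

Theorem \ref{thm:main} follows by the usual induction on $n$, which we recall in Section \ref{sec:adding}. The induction step is an instance of Viehweg's addition theorem for families of curves. We also include a direct proof of this step, which shows moreover that the $54$-canonical map is birational for all $n\geq15$.

\begin{remark}
The ingredients are known. Proposition \ref{prop:lift} is a case of Freitag's extension theorem for quotient singularities \cite{Fr}. The first determinant is, up to a scalar, Ichikawa's Teichm\"uller modular form $\chi_9$ (see \cite{CFG}). It cuts out the hyperelliptic locus, which is also used in \cite{dP}. The others cut out Logan's divisor of $g$ points moving in a pencil, and combining such divisors with a Brill--Noether divisor is the method of \cite{Lo}. Recovering a set of points from determinants is classical invariant theory \cite{DO}.

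The closest earlier result is the observation of Canning, Larson, Payne and Willwacher \cite[Section 1]{CLPW}, deduced from work of Cl\'ery, Faber and van der Geer \cite[Theorem 13.1]{CFG}, that $\Mbar{3,15}$ carries a non-zero holomorphic form of top degree. What we add is that such forms separate general points. The results of \cite{dP} on the singularities of $\Mbar{3,n}$ are of independent interest, and we neither use nor reprove them.
\end{remark}

\section{Preliminaries}

We work over $\cc$. The Deligne--Mumford stack $\Mst{3,n}$ is smooth, proper and irreducible of dimension $n+6$. A general curve of genus $3$ is canonically embedded as a smooth plane quartic and has no non-trivial automorphisms. The locus $U_n$ where the underlying curve is smooth and has no non-trivial automorphisms is therefore a dense open subset of both $\Mst{3,n}$ and its coarse space $\Mbar{3,n}$.

\subsection{Divisors on the moduli stack}\label{subsec:divisors}
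All classes are taken in the integral Picard group of the stack. This group is torsion free \cite{AC}, so the standard relations below are isomorphisms of line bundles.

Let $\rho:\Mst{3,1}\lra\Mst{3}$ be the universal curve and $\omega_\rho$ its relative dualizing sheaf. The vector bundles $\EE=\rho_*\omega_\rho$ and $\EE_2=\rho_*\omega_\rho^{\otimes2}$ have ranks $3$ and $6$. Put $\lambda=c_1(\EE)$ and let $\delta$ be the class of the boundary of $\Mst{3}$. Mumford's formula \cite[Theorem 5.10]{Mu} reads
\begin{equation}\label{eq:mumford}
c_1(\EE_2)=13\lambda-\delta.
\end{equation}

We keep the symbols $\EE$, $\lambda$ and $\delta$ for the \emph{pull-backs} to $\Mst{3,n}$. Let $\omega_j$ be the pull-back of $\omega_\rho$ under the map $\Mst{3,n}\lra\Mst{3,1}$ that remembers only the $j$-th point, and let $\psi_j$ be the cotangent class at that point. For $S\subseteq\{1,\dots,n\}$ with $|S|\geq2$, let $\delta_{0,S}$ be the divisor of curves with a rational tail carrying exactly the points indexed by $S$. By the pull-back formulas for forgetful maps \cite[Chapter 17, Lemma 4.28]{ACG}, the full boundary of $\Mst{3,n}$ and the cotangent classes are
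\[
\delta_{\mathrm{tot}}=\delta+\sum_S\delta_{0,S},\qquad \psi_j=\omega_j+\sum_{S\ni j}\delta_{0,S}.
\]
The canonical class of the stack is $13\lambda+\sum_j\psi_j-2\delta_{\mathrm{tot}}$, see \cite[Section 2]{HM} and \cite[Chapter 13, Section 7]{ACG}. Substituting, we find
\begin{equation}\label{eq:K}
K_{\Mst{3,n}}=13\lambda-2\delta+\sum_{j=1}^n\omega_j+B,\qquad\text{where } B=\sum_S\left(|S|-2\right)\delta_{0,S}\geq0.
\end{equation}
For $n=15$ this is \eqref{eq:key}, because $13=2\cdot9-5$.

\subsection{Lifting canonical forms}
A meromorphic $m$-canonical form $\theta=h\,(dz_1\wedge\dots\wedge dz_d)^{\otimes m}$ on a complex manifold defines a measure $|\theta|^{2/m}$, namely $|h|^{2/m}$ times the Lebesgue measure. This does not depend on the coordinates. Since $|z|^{-2}$ is not integrable near $0\in\cc$,
\begin{equation}\label{eq:poles}
\text{if $|\theta|^{2/m}$ has finite integral, then every pole of $\theta$ has order at most $m-1$.}
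\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
Let $\eta$ be a canonical form on $\Mst{3,n}$. Locally, $\Mbar{3,n}$ is the quotient by a finite group of the smooth base $V$ of a universal deformation, and $\eta$ is holomorphic on $V$. As $\Mbar{3,n}$ is compact, it is covered by the images of finitely many compact subsets $L_i\subseteq V_i$ of such bases. Hence
\[
\int_{\Mres{3,n}}|\eta|^2=\int_{U_n}|\eta|^2\leq\sum_i\int_{L_i}|\eta|^2<\infty.
\]
By \eqref{eq:poles} with $m=1$, the rational form $\eta$ has no poles on $\Mres{3,n}$.
\end{proof}

\section{Canonical forms on $\Mbar{3,15}$}\label{sec:forms}

This section contains the proof of Theorem \ref{thm:canonical}. We begin with the two determinants.

\begin{lemma}\label{lem:det}
The class $9\lambda-\delta$ has a non-zero section $\chi$. For distinct indices $a,b,c$, the class $\omega_a+\omega_b+\omega_c-\lambda$ has a non-zero section $[a,b,c]$.
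\end{lemma}

\begin{proof}
Let $\chi$ be the determinant of the multiplication map $\operatorname{Sym}^2\EE\lra\EE_2$ between bundles of rank $6$ on $\Mst{3}$. By \eqref{eq:mumford}, it is a section of $(13\lambda-\delta)-4\lambda$. It is non-zero because a smooth plane quartic does not lie on a conic.

Pulling back $\rho^*\EE\lra\omega_\rho$ gives evaluation maps $\EE\lra\omega_j$ on $\Mst{3,n}$. Let $[a,b,c]$ be the determinant of $\EE\lra\omega_a\oplus\omega_b\oplus\omega_c$. It is non-zero because three general points of a smooth plane quartic do not lie on a line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
Let $\beta$ be a section with divisor $B$. By \eqref{eq:K} and Lemma \ref{lem:det}, every partition $P$ of $\{1,\dots,15\}$ into five ordered triples gives a non-zero canonical form
\[
\eta_P=\beta\,\chi^2\prod_{(a,b,c)\in P}[a,b,c]
\]
on $\Mst{3,15}$. These forms are regular on $\Mres{3,15}$ by Proposition \ref{prop:lift}. In characteristic zero a generically injective map is birational onto its image. So it suffices to recover a general point $(C,p_1,\dots,p_{15})$ from the values of the ratios $\eta_P/\eta_Q$.

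Embed $C$ canonically in $\pp^2$, in the unique projective coordinates for which
\[
p_1=(1:0:0),\quad p_2=(0:1:0),\quad p_3=(0:0:1),\quad p_4=(1:1:1).
\]
After trivializing the fibres of $\EE$ and of the $\omega_i$, the value of $[a,b,c]$ is the determinant of the coordinate vectors of $p_a,p_b,p_c$.

Fix $j\geq5$ and two distinct indices $k,l\notin\{1,2,3,4,j\}$. For distinct $a,b\in\{1,2,3\}$, take a partition $P$ containing $(a,b,j)$ and $(k,l,4)$, and let $Q$ be obtained from $P$ by exchanging $j$ and $4$. Then
\[
r_{ab}:=\frac{\eta_P}{\eta_Q}=\frac{[a,b,j]}{[a,b,4]}\cdot\frac{[k,l,4]}{[k,l,j]}.
\]
The second factor is non-zero and does not depend on $a,b$. For $(a,b)=(2,3),(3,1),(1,2)$, the first factor is the first, second and third coordinate of $p_j$. Therefore
\[
p_j=(r_{23}:r_{31}:r_{12}),
\]
and the ratios determine all fifteen points of $\pp^2$.

These points in turn determine $C$. Indeed, the quartic forms restrict to a space of sections on $C$ of dimension $14$, and no non-zero member of this space vanishes at fifteen general points of $C$. So $C$ is the only quartic through $p_1,\dots,p_{15}$.
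\end{proof}

\section{Adding marked points}\label{sec:adding}

We now pass from $n=15$ to all $n\geq15$. Over $U_n$, the map forgetting the last point is a smooth family of curves of genus $3$, pulled back from $\rho$. By resolution of singularities, this family extends to a morphism of smooth projective models
\[
f:\Mres{3,n+1}\lra\Mres{3,n}.
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $n=15$ follows from Theorem \ref{thm:canonical}. Viehweg's addition theorem \cite{Vi} states that $\Kod(X)\geq\Kod(Y)+\Kod(C)$ for any surjective morphism $X\lra Y$ of smooth projective varieties whose general fibre is a connected curve $C$. Applied to $f$, it gives $\Kod(\Mres{3,n+1})\geq\Kod(\Mres{3,n})+1$. By induction, $\Kod(\Mres{3,n})=n+6$ for all $n\geq15$.
\end{proof}

The proof is now complete. For a reader who prefers not to quote \cite{Vi}, the next proposition deduces Theorem \ref{thm:main} directly from Theorem \ref{thm:canonical}. The use of the Wronskian in this context goes back to Arakelov and Viehweg \cite{Ar,Vi}, and that of integrals along the fibres to Fujita \cite{Fu}.

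\begin{proposition}
For every $n\geq15$, the $54$-canonical map of $\Mres{3,n}$ is birational onto its image.
\end{proposition}

\begin{proof}
Put $m=54$. The Wronskian of a local frame of $\EE$ along the fibres of $\rho$ defines a non-zero section $w$ of $6\omega_1-\lambda$ on $\Mst{3,1}$. (It extends over the nodes of the fibres, which have codimension $2$.) Then $w^9\chi$ is a section of $m\omega_1-\delta$. Multiplying by the equation of $\delta$, we obtain a non-zero section $s$ of $\omega_\rho^{\otimes m}$ that vanishes on the singular fibres.

The integrals $\int_C|s|^{2/m}$ over the smooth fibres are bounded by a constant $A$. By compactness this can be checked locally on the universal curve, and it is clear where $\rho$ is smooth. Near a node with local equation $xy=t$, we have $s=t\,h\,(dx/x)^{\otimes m}$ with $h$ bounded. The annulus $|t|<|x|<1$ thus contributes $O\big(|t|^{2/m}\log(1/|t|)\big)$, which is bounded.

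Let $\eta$ be a regular $m$-canonical form on $\Mres{3,n}$. We claim that the rational $m$-canonical form $\theta=s\cdot f^*\eta$ is regular on $\Mres{3,n+1}$. It is regular over $U_n$, so consider a prime divisor $D$ with $f(D)\neq\Mres{3,n}$. Choose a small polydisc $W$ around a smooth point of $f(D)$, with a coordinate $z$ that vanishes on $f(D)\cap W$. By Fubini's theorem,
\[
\int_{f^{-1}(W)}\left|\theta/z^{m-1}\right|^{2/m}\leq A\int_W|z|^{-2+2/m}\,|\eta|^{2/m}<\infty.
\]
By \eqref{eq:poles}, $\theta/z^{m-1}$ has a pole of order at most $m-1$ along $D$. Since $z$ vanishes along $D$, the form $\theta$ has no pole there. This proves the claim.

Hence ratios of regular $m$-canonical forms pull back under $f$ to ratios of regular $m$-canonical forms. The proposition holds for $n=15$ by Theorem \ref{thm:canonical}. If it holds for $n$, then the $m$-canonical image of a general point $(C,p_1,\dots,p_{n+1})$ determines $(C,p_1,\dots,p_n)$, and by symmetry also $(C,p_2,\dots,p_{n+1})$. As $C$ has no non-trivial automorphisms, these two determine $(C,p_1,\dots,p_{n+1})$.
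\end{proof}

\end{document}
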